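\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,array,mathrsfs,graphicx}

\newtheorem{thm}{\sc Theorem}
\newtheorem{lem}[thm]{\sc Lemma}
\newtheorem{fct}[thm]{\sc Fact}
\newtheorem{conc}{\sc Consistency Result}
\renewcommand{\qedsymbol}{$\dashv$}

\newcommand{\cV}{\boldsymbol{\mathcal V}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\subs}{\subseteq}
\newcommand{\fin}{\operatorname{fin}}
\newcommand{\seq}{\operatorname{seq}}
\newcommand{\iseq}{\operatorname{seq}^{\text{\rm\tiny 1-1}}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\at}{\operatorname{at}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\Refl}{\operatorname{Ref}}
\newcommand{\Cyc}{\operatorname{Cyc}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFA}{\mathsf{ZFA}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\diag}[1]{\text{\upshape\bfseries\sffamily #1}}
\newcommand{\NDiag}{\diag{N}}
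\newcommand{\CDiag}{\diag{C}}
\newcommand{\ZDiag}{\diag{Z}}
\newcommand{\NrevD}{\diag{\reflectbox{N}}}
\newcommand{\CrevD}{\diag{\reflectbox{C}}}
\newcommand{\ZrevD}{\diag{\reflectbox{Z}}}

\begin{document}

\begin{center}
{\Large\sc Five Orderings of Four Cardinals\\[.5ex] by Counting Orbits}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\small {\bf Abstract.}
Without the Axiom of Choice, the unordered pairs, the ordered pairs, the
finite subsets and the finite injective sequences of an infinite set may form
four sets of different sizes. Halbeisen, Plati, Schumacher and Shelah proved
that five of the six conceivable linear orderings of these sizes are
consistent with $\ZF$. We give a short proof of their theorem. One explicit
permutation model reduces four of the orderings to counting orbits of cyclic
groups and of groups of maps $t\mapsto\pm t+b$. The fifth is checked directly
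in the Ordered Mostowski Model.}
\end{quote}

\begin{quote}
{\small {\bf key-words\/}: cardinals without choice, permutation models,
equivariant injections}
\end{quote}

\section{Introduction}

With a set $M$ we associate four sets: the set $[M]^2$ of its two-element
subsets, the set $M^2$ of its ordered pairs, the set $\fin(M)$ of its finite
subsets, and the set $\iseq(M)$ of its finite injective sequences. For
$\fm=|M|$, their cardinalities are written $[\fm]^2$, $\fm^2$, $\fin(\fm)$
and $\iseq(\fm)$. As usual, $|X|\le|X'|$ says that $X$ injects into $X'$, and
$|X|<|X'|$ says that, in addition, there is no bijection between the two sets.

Let $\fm$ be infinite. The Axiom of Choice ($\AC$) makes the four cardinals
equal, and $\ZF$ alone proves $[\fm]^2\le\fin(\fm)$ and $\fm^2\le\iseq(\fm)$.
The other comparisons can turn out very differently from the finite case.
Writing $\seq(\fm)$ for the number of all finite sequences, Halbeisen and
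Shelah obtained the consistency of $\seq(\fm)<\fin(\fm)$ in~\cite{HS94} and of
$\fm^2<[\fm]^2$ in~\cite{HS01}, and Halbeisen~\cite{weird} that of
$\seq(\fm)<[\fm]^2$.

The two provable inequalities leave room for six strict linear orderings. We
use the names given to them by Halbeisen, Plati, Schumacher and
Shelah~\cite{HPSS}:
\[
\begin{array}{l@{\qquad}c@{\;<\;}c@{\;<\;}c@{\;<\;}c}
\text{Diagram }\NDiag & [\fm]^2 & \fin(\fm) & \fm^2 & \iseq(\fm)\\[.4ex]
\text{Diagram }\ZDiag & \fm^2 & [\fm]^2 & \iseq(\fm) & \fin(\fm)\\[.4ex]
\text{Diagram }\NrevD & \fm^2 & \iseq(\fm) & [\fm]^2 & \fin(\fm)\\[.4ex]
\text{Diagram }\CrevD & [\fm]^2 & \fm^2 & \iseq(\fm) & \fin(\fm)\\[.4ex]
\text{Diagram }\ZrevD & [\fm]^2 & \fm^2 & \fin(\fm) & \iseq(\fm)\\[.4ex]
\text{Diagram }\CDiag & \fm^2 & [\fm]^2 & \fin(\fm) & \iseq(\fm)
\end{array}
\]
The main theorem of~\cite{HPSS} states that \emph{for each of the first five
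diagrams, it is consistent with $\ZF$ that some infinite cardinal satisfies
it}. The proof given there, which is the only one known to us, treats the
diagrams one at a time. For $\NDiag$ and $\ZDiag$, the atoms form an
$\aleph_1$-universal, $\aleph_1$-homogeneous structure, built in $\omega_1$
steps under the Continuum Hypothesis, and each reverse injection is excluded by
an argument of its own. Diagram~$\NrevD$ rests on the theorem of~\cite{weird}.

Below we prove the whole theorem, quoting only the basic theory of permutation
models and the Jech--Sochor theorem. Given two group actions with infinitely
many fixed points, we construct a set $M$ for which an inequality between the
four cardinals holds exactly if it holds equivariantly in both actions
({\sc Theorem}~\ref{thm:transfer}). The point is to let $M$ contain, besides
the atoms, most of the hereditarily finite sets over the atoms. A pair, finite
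set or finite sequence from $M$ is then either itself an element of $M$, and so
trivial to encode, or it lives in a canonically determined copy of one of the
two actions. Five elementary actions yield $\NDiag$, $\ZDiag$, $\NrevD$
and~$\CrevD$.

Several ingredients are borrowed. Building atoms and their group in $\omega$
layers is the method of~\cite{HS94,HS01,weird}, and a version with infinitely
many interchangeable copies of each new atom is used by
Shen~\cite[Sec.\,3.1]{Shen}. From~\cite{HPSS} we take the idea of refuting an
injection on a small symmetric configuration placed above its support, and also
one of our five actions, that of $S_3$ on three points next to infinitely many
fixed points. Reducing questions about choice to questions about group actions
goes back to Mostowski~\cite{Mostowski}. The model for $\ZrevD$ is the known
one (see~\cite[Related Result~48]{cst}), and we include the standard
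verification for completeness.

\section{Permutation Models}

We work in a model of $\ZFA+\AC$, set theory with atoms and choice, whose set
of atoms is $A$. Countability always refers to this ground model. Let $G$ be a
group of permutations of $A$; it acts on all sets by
$\pi x=\{\pi y:y\in x\}$. For $C\subs A$, let $\Fix_G(C)$ be the subgroup
fixing $C$ pointwise. A finite set $E\subs A$ is a \emph{support} of $x$ if
$\Fix_G(E)$ fixes $x$. The objects which hereditarily have a support form a
model $\cV$ of $\ZFA$, the \emph{permutation model} given by $G$
(see~\cite[Ch.\,4]{Jech}).

Let $H$ be the smallest set which includes $A$ and has each of its finite
subsets as an element. It contains the natural numbers and is closed under
forming pairs and finite sequences. For $x\in H$, let $\at(x)$ be the finite
set of atoms in the transitive closure of $\{x\}$. This is a support of $x$.
Hence $\cV$ contains every $G$-invariant subset of $H$, and a function between
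two such sets lies in $\cV$ if and only if it has a support.

The {\sc Jech--Sochor Embedding Theorem}~\cite[Thm.\,6.1]{Jech} provides, for
each permutation model $\cV$ and ordinal $\alpha$, a model of $\ZF$ with a set
$\tilde A$ such that the iterated power set $\mathscr P^\alpha(\tilde A)$ of
that model is $\in$-isomorphic to the iterated power set
$\mathscr P^\alpha(A)$ of $\cV$. If $M\subs H$, then the four sets built from
$M$, and all functions between them, are subsets of $H$. Taking
$\alpha=\omega+\omega$, we see that a diagram is consistent with $\ZF$ as soon
as it holds for an infinite set $M\subs H$ in some permutation model.

Every injection that we have to rule out will be ruled out by means of the
following observation.

\begin{fct}\label{fct:closed}
Let $C\subs A$ be such that each atom outside $C$ has an infinite orbit under
$\Fix_G(C)$. Let $f$ be a function between subsets of $H$ with a support
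included in $C$. Then $\at(x)\subs C$ implies $\at(f(x))\subs C$.
\end{fct}

\begin{proof}
The group $\Fix_G(C)$ fixes $f$ and $x$, so it permutes the finite set
$\at(f(x))$.
\end{proof}

From now on, $\Phi$ and $\Psi$ range over the four operations $[\,\cdot\,]^2$,
$(\,\cdot\,)^2$, $\fin$ and $\iseq$. Ordered pairs are regarded as sequences
of length two.

A \emph{test} is a pair $(\Gamma,Y)$, where $\Gamma$ is a countable group of
permutations of a countable set $Y$, and infinitely many points of $Y$ are
fixed by all of $\Gamma$. We write $\Phi(Y)\preceq\Psi(Y)$ if there is an
injection $\Phi(Y)\to\Psi(Y)$ which is \emph{equivariant}, that is, commutes
with $\Gamma$. We write $\approx$ if $\preceq$ holds in both directions, and
$\prec$ if it holds from left to right only.

\begin{thm}\label{thm:transfer}
For any two tests $(\Gamma_0,Y_0)$ and $(\Gamma_1,Y_1)$, there is a permutation
model $\cV$ with an infinite set $M\subs H$ such that for all $\Phi$ and $\Psi$,
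\[
\cV\models|\Phi(M)|\le|\Psi(M)|
\quad\Longleftrightarrow\quad
\Phi(Y_i)\preceq\Psi(Y_i)\ \text{ for both }i=0,1.
\]
In particular, $\cV\models|\Phi(M)|<|\Psi(M)|$ whenever $\preceq$ holds in both
tests and $\prec$ holds in at least one.
\end{thm}

\begin{proof}
For $k\in\omega$, let $(\Gamma_k,Y_k)$ be the test with index $k\bmod 2$.
\medskip

\noindent\emph{The model.}
We define countable sets $A_k$ and countable groups $G_k$ of permutations of
$A_k$, starting with $A_0=\emptyset$ and the trivial group. Let
\[
A_{k+1}:=A_k\sqcup(G_k\times\omega\times Y_k).
\]
The new points have \emph{level} $k$, and the sets
$\{g\}\times\{n\}\times Y_k$ are the \emph{blocks} of level~$k$. Let $G_{k+1}$
consist of the permutations which act on $A_k$ as some $h\in G_k$, and on the
new points by
\begin{equation}\label{eq:group}
(g,n,y)\longmapsto(hg,\;\sigma_g n,\;\gamma y).
\end{equation}
Here $\gamma\in\Gamma_k$, and the $\sigma_g$ (for $g\in G_k$) are permutations
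of $\omega$ such that $\sigma_g n=n$ for all but finitely many pairs $(g,n)$.
There are countably many such maps, and they are closed under composition and
inverses.

We use $A:=\bigcup_k A_k$ as (an index set for) the set of atoms. Let $G$ be
the group of all permutations of $A$ whose restriction to each $A_k$ lies in
$G_k$, and let $\cV$ be the resulting model. Each element of $G_k$ extends to
an element of $G_{k+1}$, and hence to one of $G$. The group $G$ preserves
levels and permutes the blocks of each level transitively.

Let $P$ be a block of level $k$, and let $G_P:=\{\pi\in G:\pi P=P\}$. Then:
\begin{itemize}
\item[(a)] $G_P$ fixes $A_k$ pointwise, and the group it induces on
$P\cong Y_k$ is $\Gamma_k$.
\item[(b)] Each atom outside $A_k\cup P$ has an infinite orbit under
$\Fix_G(A_k\cup P)$.
\end{itemize}
For (a), if the map \eqref{eq:group} preserves $P=\{g\}\times\{n\}\times Y_k$,
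then $hg=g$, so $h$ is the identity. Taking $h$ and all $\sigma_g$ trivial
shows that every $\gamma\in\Gamma_k$ is induced. For (b), let the atom be
$(g,n,y)$, of level $j\ge k$, and let $n'$ be any of the infinitely many
numbers with $(g,n',y)\notin P$. By \eqref{eq:group}, some element of $G_{j+1}$
exchanges $(g,n,z)$ with $(g,n',z)$ for all $z\in Y_j$ and moves nothing else.
Any extension of it to $G$ lies in $\Fix_G(A_k\cup P)$.
\medskip

\noindent\emph{The set $M$.}
Call a block $P$ the \emph{top} of $x\in H$ if $\at(x)$ is non-empty and its
elements of highest level all lie in $P$. An element of $H$ has at most one
top, and if $x$ has top $P$, then $\pi x$ has top $\pi P$ for all $\pi\in G$.
Put
\[
M:=A\cup\{x\in H:x\text{ has no top}\}.
\]
This infinite set is $G$-invariant, so it belongs to $\cV$.

For a block $P$ of level $k$, let
\[
M_k:=\{x\in M:\at(x)\subs A_k\},\qquad
M_P:=\{x\in M:\at(x)\subs A_k\cup P\}.
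\]
An element of $M_P\setminus M_k$ has top $P$, so by the definition of $M$ it is
an atom. Thus $M_P=P\sqcup M_k$. Moreover, the set of elements of $\Phi(M)$
with top $P$ is
\[
\Phi_P:=\Phi(M_P)\setminus\Phi(M_k).
\]
By (a), both $M_k$ and $\Phi(M_k)$ are countable sets of fixed points of $G_P$.
Now $P$ has infinitely many fixed points, and so does $\Phi_P$, which contains
pairs of them. Adding countably many fixed points to an action that already has
infinitely many does not change its isomorphism type. Therefore $M_P\cong Y_k$
and
\begin{equation}\label{eq:iso}
\Phi_P\;\cong\;\Phi(M_P)\;\cong\;\Phi(Y_k)
\end{equation}
as $G_P$-sets, where $G_P$ acts on $Y_k$ as the full group $\Gamma_k$. The same
holds for $\Psi$.
\medskip

\noindent($\Rightarrow$)
Let $f\colon\Phi(M)\to\Psi(M)$ be an injection in $\cV$, and let
$i\in\{0,1\}$. Choose $k\equiv i\pmod 2$ so large that $A_k$ includes a support
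of $f$, and let $P$ be a block of level $k$. By (a), $f$ commutes with $G_P$.
By (b) and {\sc Fact}~\ref{fct:closed}, $f$ maps $\Phi(M_P)$ into $\Psi(M_P)$.
So \eqref{eq:iso} gives $\Phi(Y_i)\preceq\Psi(Y_i)$.
\medskip

\noindent($\Leftarrow$)
We define an injection $f\colon\Phi(M)\to\Psi(M)$ which commutes with $G$. It
then has empty support and lies in $\cV$.

If $x\in\Phi(M)$ has no top, then $\la x,0\ra$ and $\la x,1\ra$ have no top
either, so they are two distinct elements of $M$. Let $f(x)$ be the pair formed
by them, unordered if $\Psi$ is $[\,\cdot\,]^2$ or $\fin$, and ordered
otherwise. Then $f(x)$ has no top and determines~$x$.

For the remaining elements, choose one block $P$ on each level. By
\eqref{eq:iso} and the hypothesis, we can choose an injection
$f_P\colon\Phi_P\to\Psi_P$ commuting with $G_P$. Put
\[
f(\pi x):=\pi f_P(x)\qquad(\pi\in G,\ x\in\Phi_P).
\]
This is well defined: if $\pi x=\rho x'$ with $x,x'\in\Phi_P$, then comparing
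tops gives $\rho^{-1}\pi\in G_P$, whence $\rho^{-1}\pi f_P(x)=f_P(x')$. For
every block $Q$, the map $f$ sends $\Phi_Q$ injectively into $\Psi_Q$. Since
tops are unique, $f$ is injective on all of $\Phi(M)$, and it commutes with $G$
by construction.
\end{proof}

An equivariant injection maps distinct orbits isomorphically onto distinct
orbits. So, in a test, $\Phi(Y)\preceq\Psi(Y)$ holds if and only if each
isomorphism type of orbit occurs in $\Psi(Y)$ at least as often as in
$\Phi(Y)$. The type of an orbit is given by the conjugacy class of its
stabilizers. It remains to count.

\subsection{A Model for Diagram \protect\NDiag}

Let $K$ be one of the fields $\mathbb F_3$ and $\mathbb Q$. The test $\Refl(K)$
consists of $Y=K\sqcup\omega$ and the group $\Gamma$ of all maps
$t\mapsto\pm t+b$ of $K$ (with $b\in K$), acting trivially on~$\omega$.

\begin{lem}\label{lem:ref}
The following relations hold.
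\[
\begin{array}{l@{\qquad}l}
\Refl(\mathbb F_3): & [Y]^2\approx\fin(Y)\prec Y^2\prec\iseq(Y)\\[.5ex]
\Refl(\mathbb Q):   & [Y]^2\prec\fin(Y)\approx Y^2\approx\iseq(Y)
\end{array}
\]
\end{lem}

\begin{proof}
If a finite set or sequence is fixed by a non-zero translation, then it has no
entry in $K$ or it is a set including all of $K$. In both cases it is fixed by
$\Gamma$. Two different reflections $t\mapsto 2c-t$ compose to a non-zero
translation, so every stabilizer is $\Gamma$, or is generated by one
reflection, or is trivial. All reflections are conjugate, so there are just
three types of orbits. The first two occur infinitely often in each of the four
sets: take pairs with both entries, respectively exactly one entry, in
$\omega$. Hence only the number of free orbits matters, and it is as follows.
\[
\begin{array}{c|cccc}
K & [Y]^2 & \fin(Y) & Y^2 & \iseq(Y)\\ \hline
\mathbb F_3 & 0 & 0 & 1 & \aleph_0\\
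\mathbb Q & 0 & \aleph_0 & \aleph_0 & \aleph_0
\end{array}
\]
Indeed, each subset of $K$ with at most two elements is preserved by a
reflection, and so is $\mathbb F_3$ itself; this accounts for the zeros. For
$K=\mathbb F_3$, the six pairs $\la a,b\ra$ of distinct elements of $K$ form
the only free orbit in $Y^2$, and appending the points of $\omega$ to one such
pair gives infinitely many free orbits in $\iseq(Y)$. For $K=\mathbb Q$ and
rational $d>2$, the pair $\la 0,d\ra$ and the set $\{0,1,d\}$ of rationals have
trivial stabilizers. Different values of $d$ give different orbits, because
$\Gamma$ preserves distances.
\end{proof}

Applying {\sc Theorem}~\ref{thm:transfer} to these two tests, we obtain

\begin{conc}
It is consistent with $\ZF$ that some infinite $\fm$ satisfies
\[
[\fm]^2<\fin(\fm)<\fm^2<\iseq(\fm).
\]
\end{conc}

\subsection{A Model for Diagram \protect\ZDiag}

Let $D$ be a finite set of positive integers with $1\in D$. The test $\Cyc(D)$
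is given by the cyclic group generated by a permutation of a countable set $Y$
which has infinitely many cycles of each length $d\in D$, and no other cycles.

\begin{lem}\label{lem:cyc}
The following relations hold.
\[
\begin{array}{l@{\qquad}l}
\Cyc(1,2,5,9):    & Y^2\approx[Y]^2\prec\iseq(Y)\prec\fin(Y)\\[.5ex]
\Cyc(1,2,3,5,60): & Y^2\prec[Y]^2\approx\iseq(Y)\prec\fin(Y)\\[.5ex]
\Cyc(1,4):        & Y^2\approx\iseq(Y)\prec[Y]^2\approx\fin(Y)
\end{array}
\]
\end{lem}

\begin{proof}
The group is cyclic of order $\lcm(D)$, so the type of an orbit is determined
by its size, which divides $\lcm(D)$. A size which occurs in one of the four
sets occurs there infinitely often, since entries can be moved to fresh cycles
of the same lengths. So we only need to know which sizes occur.
\begin{itemize}
\item The orbit size of a sequence is the least common multiple of the cycle
lengths of its entries. Hence the sizes in $Y^2$ are the numbers $\lcm(d,e)$
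with $d,e\in D$, and those in $\iseq(Y)$ are the numbers $\lcm(D')$ with
$D'\subs D$.
\item An unordered pair has the same orbit size as the corresponding ordered
pair, unless it consists of opposite points of a cycle of even length $d$. In
that case the size is $d/2$.
\item In $\fin(Y)$, every divisor $q$ of $\lcm(D)$ occurs. For each $d\in D$,
take every $\gcd(q,d)$-th point of one cycle of length $d$. The set of all
these points has orbit size $\lcm\{\gcd(q,d):d\in D\}=q$.
\end{itemize}
In particular, the sizes occurring in $Y^2$ occur in all four sets, and the
lemma can be read off the following table.
\[
\begin{array}{l|l|c|c|l}
 & & \multicolumn{3}{c}{\text{further sizes in}}\\
D & \text{sizes in }Y^2 & [Y]^2 & \iseq(Y) & \fin(Y)\\ \hline
1,2,5,9    & 1,2,5,9,10,18,45   & \text{none} & 90          & 3,6,15,30,90\\
1,2,3,5,60 & 1,2,3,5,6,10,15,60 & 30          & 30          & 4,12,20,30\\
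1,4        & 1,4                & 2           & \text{none} & 2
\end{array}
\]
\end{proof}

With the tests $\Cyc(1,2,5,9)$ and $\Cyc(1,2,3,5,60)$,
{\sc Theorem}~\ref{thm:transfer} gives

\begin{conc}
It is consistent with $\ZF$ that some infinite $\fm$ satisfies
\[
\fm^2<[\fm]^2<\iseq(\fm)<\fin(\fm).
\]
\end{conc}

\subsection{A Model for Diagram \protect\NrevD}

By {\sc Lemma}~\ref{lem:cyc}, both $\Cyc(1,2,3,5,60)$ and $\Cyc(1,4)$ satisfy
$Y^2\preceq\iseq(Y)\preceq[Y]^2\preceq\fin(Y)$. The outer two steps are strict
in the first test, and the middle step is strict in the second. Hence
{\sc Theorem}~\ref{thm:transfer} gives

\begin{conc}
It is consistent with $\ZF$ that some infinite $\fm$ satisfies
\[
\fm^2<\iseq(\fm)<[\fm]^2<\fin(\fm).
\]
\end{conc}

\subsection{A Model for Diagram \protect\CrevD}

By {\sc Lemmas}~\ref{lem:ref} and~\ref{lem:cyc}, both $\Refl(\mathbb Q)$ and
$\Cyc(1,2,5,9)$ satisfy $[Y]^2\preceq Y^2\preceq\iseq(Y)\preceq\fin(Y)$. The
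first step is strict in the first test, and the other two are strict in the
second. Hence {\sc Theorem}~\ref{thm:transfer} gives

\begin{conc}
It is consistent with $\ZF$ that some infinite $\fm$ satisfies
\[
[\fm]^2<\fm^2<\iseq(\fm)<\fin(\fm).
\]
\end{conc}

\subsection{A Model for Diagram \protect\ZrevD}

In the \emph{Ordered Mostowski Model}, $A$ is ordered like $\mathbb Q$ and $G$
is the group of all order automorphisms. We take $M=A$. Listing a finite set in
increasing order gives injections $[A]^2\to A^2$ and $\fin(A)\to\iseq(A)$ with
empty support. Fix a five-element set $S\subs A$, and send $\la a,b\ra$ to
$\{a,b\}$ if $a\le b$, and to the symmetric difference
$\{a,b\}\mathbin{\triangle}S$ if $a>b$. Values of the first kind have at most
two elements and values of the second kind at least three, so this is an
injection $A^2\to\fin(A)$ with support $S$.

Suppose that the model contains an injection $\Psi(A)\to\Phi(A)$ in the
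direction opposite to one of these three. Let $E$ be a support of it, of size
$n\ge5$. Each atom outside $E$ has an infinite orbit under $\Fix_G(E)$, so by
{\sc Fact}~\ref{fct:closed} the injection maps $\Psi(E)$ into $\Phi(E)$. This
is impossible, because
\[
\tbinom n2<n^2<2^n<n!\le|\iseq(E)|.
\]
This proves the last of the five cases.

\begin{conc}
It is consistent with $\ZF$ that some infinite $\fm$ satisfies
\[
[\fm]^2<\fm^2<\fin(\fm)<\iseq(\fm).
\]
\end{conc}

\section{On Diagram \protect\CDiag}

The sixth ordering is left open in~\cite{HPSS}, and we do not decide it either.
We only remark that two of its three strict inequalities are supplied by
$\Cyc(1,2,3,4,5,7,60)$. In this test, the size $30$ occurs in $[Y]^2$ but not in
$Y^2$, the size $42$ does not occur in $[Y]^2$, and every divisor of $420$
occurs both in $\fin(Y)$ and in $\iseq(Y)$. Thus
$Y^2\prec[Y]^2\prec\fin(Y)\approx\iseq(Y)$. By
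{\sc Theorem}~\ref{thm:transfer}, the consistency of Diagram~$\CDiag$ would
follow from a single test with
\[
Y^2\preceq[Y]^2\preceq\fin(Y)\prec\iseq(Y).
\]
We do not know whether such a test exists.

\begin{thebibliography}{8}

\bibitem{cst}
{\sc Lorenz Halbeisen},
{\bf Combinatorial Set Theory: With a Gentle Introduction to Forcing},
2nd ed., Springer Monographs in Mathematics, Springer (2017).

\bibitem{weird}
{\sc Lorenz Halbeisen},
{\it A weird relation between two cardinals},
{\bf Archive for Mathematical Logic}, 57 (2018), 593--599.

\bibitem{HPSS}
{\sc Lorenz Halbeisen, Riccardo Plati, Salome Schumacher, and Saharon Shelah},
{\it Four cardinals and their relations in ZF},
{\bf Annals of Pure and Applied Logic}, 174 (2023), no.~2, 103200;
arXiv:2109.11315.

\bibitem{HS94}
{\sc Lorenz Halbeisen and Saharon Shelah},
{\it Consequences of arithmetic for set theory},
{\bf The Journal of Symbolic Logic}, 59 (1994), 30--40.

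\bibitem{HS01}
{\sc Lorenz Halbeisen and Saharon Shelah},
{\it Relations between some cardinals in the absence of the axiom of choice},
{\bf The Bulletin of Symbolic Logic}, 7 (2001), 237--261.

\bibitem{Jech}
{\sc Thomas Jech},
{\bf The Axiom of Choice},
North-Holland, Amsterdam (1973).

\bibitem{Mostowski}
{\sc Andrzej Mostowski},
{\it Axiom of choice for finite sets},
{\bf Fundamenta Mathematicae}, 33 (1945), 137--168.

\bibitem{Shen}
{\sc Guozhen Shen},
{\it Cantor's theorem may fail for finitary partitions},
{\bf The Journal of Symbolic Logic}, published online (2024);
arXiv:2309.00235.

\end{thebibliography}
\end{document}
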